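\documentclass{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\MIN}{\mathcal{MIN}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\supp}{{\rm supp}\,}

\begin{document}
\title[A short proof of measure equivalence rigidity]{A short proof of measure equivalence rigidity \\ of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kida's theorem that a discrete group measure equivalent to the mapping class group of a surface with higher complexity is commensurable with it up to finite kernel. The proof uses classical properties of measured foliations, a fixed point theorem for the infinite cyclic group, and the description of the automorphisms of the curve complex. It needs neither the hyperbolicity of the curve complex, nor the amenability of a boundary action, nor any theory of measured groupoids.
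\end{abstract}

\maketitle

\section{Introduction}\label{sec-int}

The aim of this paper is to derive the measure equivalence rigidity of the mapping class group from a few classical facts about curves and foliations on a surface. All discrete groups below are countable. The following notion is due to Gromov \cite{gromov}.

\begin{defn}
A \emph{ME coupling} of discrete groups $\Gamma$ and $\Lambda$ is a standard Borel space $(\Sigma, m)$ with a non-zero $\sigma$-finite measure and a measure-preserving action of $\Gamma\times\Lambda$, such that each factor acts essentially freely with a fundamental domain of finite measure. If a ME coupling exists, the two groups are called \emph{measure equivalent}. If $\Gamma=\Lambda$, we speak of a \emph{self ME coupling}.
\end{defn}

A measure equivalence class can be very large: all infinite amenable groups lie in a single one \cite{ow}. On the rigid side, Furman \cite{furman} determined the groups measure equivalent to a lattice in a simple Lie group of higher rank, and Monod-Shalom \cite{ms} proved rigidity theorems for direct products of negatively curved groups. Kida showed that the class of a mapping class group is as small as it can be.

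Let $M=M_{g,p}$ be a compact connected orientable surface of genus $g$ with $p$ boundary components, and put $\kappa(M)=3g+p-4$. We write $\Gamma(M)^{\diamond}$ for the group of isotopy classes of diffeomorphisms of $M$, where isotopies may move the boundary, and $\Gamma(M)$ for its orientation-preserving subgroup. Let $C=C(M)$ be the curve complex.

\begin{thm}[Kida \cite{kida}]\label{thm-main}
Let $\kappa(M)>0$ and let $\Lambda$ be a discrete group measure equivalent to $\Gamma(M)$. Then there is a homomorphism $\rho\colon\Lambda\to\Aut(C)$ with finite kernel and with image of finite index.
\end{thm}

By an argument of Furman, it suffices to construct an equivariant map from each self ME coupling into $\Aut(C)$. Kida constructs it by passing to an isomorphism of measured groupoids. He characterizes reducible subgroupoids, and then those generated by Dehn twists, in terms of amenability and normality. This rests on his memoir \cite{kida-memoir}, which uses the hyperbolicity of $C$ \cite{mm} and the description of its boundary \cite{kla}. The memoir proves the amenability of the action on that boundary (see also \cite{ham}) and classifies the complementary subsurfaces of a reducible subgroupoid. To our knowledge, the later accounts and extensions of the theorem all retain the recognition of subgroupoids through amenability and normality; see \cite{kida-intro}, \cite{gh}, \cite{hh}, \cite[Section 4.4]{eh} and \cite{gur}.

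Our construction does not try to recognize Dehn twists. Let $G$ and $H$ be the two copies of the group acting on a self ME coupling $\Omega$. There are three steps.
\begin{enumerate}
\item[(1)] For a curve $\alpha$, consider the maps from $\Omega$ to measures on the Thurston boundary that are $H$-equivariant and invariant under the twist $t_{\alpha}\in G$. They determine a canonical non-empty finite set $\sigma(\omega,\alpha)$, which consists either of curves or of at most two classes of minimal foliations.
\item[(2)] In the second case, $\sigma(\omega,\alpha)$ does not change when $\alpha$ is replaced by a disjoint curve. Since $C$ is connected, it does not depend on $\alpha$ at all. This yields a finite $H$-invariant measure on the classes of minimal foliations, and no such measure exists. This step replaces boundary amenability.
\item[(3)] Exchanging $G$ and $H$ gives a second assignment $\tau$. The composition of $\sigma$ and $\tau$ is equivariant, and it is the identity because the stabilizer of a curve has only one finite orbit of curves. Thus $\sigma(\omega,\cdot)$ is an automorphism of $C$. This step replaces the analysis of subsurfaces and of normal subgroupoids.
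\end{enumerate}

Several of these ideas have earlier sources. The passage through $\Aut(C)$ is that of Ivanov \cite{ivanov-aut} and Kida. Step (1) is a version, for a single element, of Kida's dichotomy between reducible and irreducible subgroupoids and of his canonical reduction system, which extends that of \cite{blm}, \cite{ivanov-book}; compare \cite[Section 3.2]{hh}. The use of a barycenter and of a maximal invariant pair of points goes back to Adams \cite{adams} (see also \cite{ghl}), and our partition of the Thurston boundary is modeled on Kaimanovich-Masur \cite{km}. Chains of commuting elements, as in Step (2), were used by Gaboriau \cite{gab} for cost and by Horbez-Huang-Ioana \cite[Section 4]{hhi} for cocycles of right-angled Artin groups. Chifan-Flood-Suzuki \cite{cfs} use chains of commuting twists in the setting of von Neumann algebras. Step (3) takes over the role played in \cite{kida} by maximal reducible subgroupoids. Our contribution is to show that Steps (2) and (3) make the structure theory of subgroupoids unnecessary, and that Step (1) can be carried out with intersection numbers alone.

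Section \ref{sec-pre} states the results that we quote. None of them comes from \cite{kida} or \cite{kida-memoir}. Section \ref{sec-act} contains two geometric lemmas, Section \ref{sec-self} carries out the three steps, and Section \ref{sec-rig} gives Furman's argument in full. The further results of \cite{kida} on direct products and lattice embeddings are not treated here.

\section{Preliminaries}\label{sec-pre}

\subsection{The mapping class group}

Assume $\kappa(M)>0$ and put $\Gamma=\Gamma(M)^{\diamond}$. A \emph{curve} is an isotopy class of non-trivial, non-peripheral simple closed curves, and $V$ denotes the set of curves. Let $\MF$ be the space of non-zero measured foliations, or equivalently of measured geodesic laminations, and let $\PMF$ be its projectivization. We regard $V$ as a subset of both spaces. Let $i$ be the geometric intersection number. For $L\subset\PMF$, put
\[L^{\perp}=\{F\in\PMF : i(F,F')=0\ \text{for all}\ F'\in L\},\]
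and write $F^{\perp}$ for $\{F\}^{\perp}$. The set of minimal foliations is
\[\MIN=\{F\in\PMF : V\cap F^{\perp}=\emptyset\}.\]
We use the following classical facts; general references are \cite{flp}, \cite{fm} and \cite{ivanov-book}.

\begin{enumerate}
\item[(M1)] The space $\PMF$ is compact and metrizable, $V$ is dense in it, and $\Gamma$ acts on it by homeomorphisms. The function $i$ on $\MF\times\MF$ is continuous, symmetric, $\Gamma$-invariant, homogeneous in each variable, and zero on the diagonal. Hyperbolic length is a continuous homogeneous function $\ell\colon\MF\to(0,\infty)$, and only finitely many curves have length below a given bound.
\item[(M2)] If $F\in\MIN$ and $F'\in F^{\perp}$, then $F$ and $F'$ have the same underlying geodesic lamination, and hence $F^{\perp}=(F')^{\perp}$ (see \cite{rees}, \cite[Section 1.1]{km}).
\item[(M3)] The Dehn twist $t_{\gamma}$ about a curve $\gamma$ has infinite order and fixes every curve in $\gamma^{\perp}$. We have $gt_{\gamma}g^{-1}=t_{g\gamma}^{\pm1}$ for $g\in\Gamma$, and
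\[i(t_{\gamma}^{n}F,\delta)\geq n\,i(F,\gamma)\,i(\gamma,\delta)-i(F,\delta)\]
for $F\in\MF$, $\delta\in V$ and $n\geq1$. For curves $F$ this is \cite[Proposition 3.4]{fm}, and it extends to $\MF$ by (M1).
\item[(M4)] A non-empty finite subset of $V$ is a simplex of $C$ if and only if its elements have pairwise zero intersection number. The complex $C$ is connected \cite[Theorem 4.3]{fm}.
\end{enumerate}

We say that $J\subset V$ \emph{fills} if $V\cap J^{\perp}=\emptyset$, and we put
\[\partial J=V\cap J^{\perp}\cap(V\cap J^{\perp})^{\perp}.\]
The curves in $\partial J$ are pairwise disjoint, so this set is finite. The map $J\mapsto\partial J$ is Borel and $\Gamma$-equivariant on the space of subsets of $V$. The next lemma records the usual properties of the subsurface filled by $J$.

\begin{lem}\label{lem-fill}
Let $J$ be a non-empty subset of $V$.
\begin{enumerate}
\item[(i)] If $J$ fills, then $J^{\perp}=\emptyset$ and some finite subset of $J$ fills. A finite filling set has finite stabilizer in $\Gamma$.
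\item[(ii)] If $J$ does not fill, then $\partial J\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Realize curves as geodesics. For a non-empty finite set $A\subset J$, let $N(A)$ be a regular neighborhood of the union of $A$, together with those complementary components which are disks or collars of components of $\partial M$. Up to isotopy, $N(A)$ increases with $A$. Increasing chains of essential subsurfaces stabilize, so we can choose $A$ such that every curve in $J$ is isotopic into $N(A)$.

If $N(A)\neq M$, then a boundary component of $N(A)$ interior to $M$ is non-trivial and non-peripheral. It has zero intersection with $J$ and with every curve in $A^{\perp}$. It therefore belongs to $\partial J$, and $J$ does not fill. If $N(A)=M$, then $A$ cuts $M$ into disks and collars. Every measured lamination then crosses $A$, and the stabilizer of $A$ is finite by the Alexander method \cite[Section 2.3]{fm}.
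\end{proof}

\subsection{The automorphism group of the curve complex}

\begin{thm}[Ivanov \cite{ivanov-aut}, Korkmaz \cite{kork}, Luo \cite{luo}]\label{thm-aut}
Let $\kappa(M)>0$. The natural homomorphism $\Gamma(M)^{\diamond}\to\Aut(C)$ has finite kernel and image of finite index. It is an isomorphism unless $M$ is $M_{1,2}$ or $M_{2,0}$. Moreover, $C(M_{1,2})\cong C(M_{0,5})$ and $C(M_{2,0})\cong C(M_{0,6})$.
\end{thm}

\subsection{Measure equivalence}

Measure equivalence is an equivalence relation, and the class of a group is unchanged on passing to a subgroup of finite index or to a quotient by a finite normal subgroup \cite[Section 2]{furman}. We write $\Prob(T)$ for the space of probability measures on a standard Borel space $T$.

\begin{lem}\label{lem-meas}
Suppose that discrete groups $A$ and $B$ have commuting measure-preserving actions on $(\Omega,m)$, and that $B$ acts essentially freely with a fundamental domain $X$ of finite measure.
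\begin{enumerate}
\item[(i)] A Borel set $E\subset\Omega$ invariant under an infinite subgroup of $B$ has measure $0$ or $\infty$.
\item[(ii)] Let $T$ be a standard Borel $A$-space and let $\nu\colon\Omega\to\Prob(T)$ be Borel, $A$-equivariant and $B$-invariant. Then $\int_{X}\nu(\omega)\,dm(\omega)$ is an $A$-invariant measure on $T$ of total mass $m(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the sum $m(E)=\sum_{b\in B}m(E\cap bX)$, each term is repeated infinitely often. This proves (i). For (ii), note that the integral does not depend on the fundamental domain, and that $aX$ is a fundamental domain for each $a\in A$.
\end{proof}

\section{Actions of the mapping class group}\label{sec-act}

We keep the notation $\Gamma=\Gamma(M)^{\diamond}$, with $\kappa(M)>0$. Put
\[\B=\{F^{\perp}:F\in\MIN\}.\]
By (M2), the elements of $\B$ are compact sets which partition $\MIN$, and $i$ is positive on $K\times K'$ for distinct $K,K'\in\B$. We give $\B$ the Hausdorff topology. In the space of non-empty compact subsets of $\PMF$, it is defined by the conditions $K\subset\MIN$ and $K=K^{\perp}$. The first is a $G_{\delta}$ condition, and the map $K\mapsto K^{\perp}$ is upper semicontinuous, hence Borel. Thus $\B$ is a standard Borel space, and $F\mapsto F^{\perp}$ is a Borel map $\MIN\to\B$.

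Let
\[Z=V\sqcup\B\]
be the topological disjoint union, with $V$ discrete. It is separable and metrizable, and $\Gamma$ acts on it by homeomorphisms. Let $\B^{(3)}$ be the set of ordered triples of pairwise distinct elements of $\B$.

\begin{lem}\label{lem-maps}
There are $\Gamma$-equivariant Borel maps
\[q\colon\PMF\to\Prob(Z),\qquad b\colon\B^{(3)}\to\Prob(V).\]
\end{lem}

\begin{proof}
If $F\in\MIN$, let $q(F)$ be the Dirac measure at $F^{\perp}\in\B$. Otherwise $J=V\cap F^{\perp}$ is non-empty and $F\in J^{\perp}$. By Lemma \ref{lem-fill}, $J$ does not fill and $\partial J\neq\emptyset$. Let $q(F)$ be the uniform probability measure on $\partial J$.

Next, let $(K_{1},K_{2},K_{3})\in\B^{(3)}$. For $F\in\MF$ and $F_{j}\in K_{j}$, put
\[Q(F;F_{1},F_{2},F_{3})=\frac{i(F,F_{1})\,i(F_{2},F_{3})+i(F,F_{2})\,i(F_{1},F_{3})}{\sqrt{i(F_{1},F_{2})\,i(F_{2},F_{3})\,i(F_{1},F_{3})}}.\]
This does not depend on the representatives of the $F_{j}$ in $\MF$. It is positive, because $F_{1}^{\perp}\cap F_{2}^{\perp}=K_{1}\cap K_{2}=\emptyset$. Hence $Q/\ell(F)$ is a positive continuous function on the compact space $\PMF\times K_{1}\times K_{2}\times K_{3}$. It follows that the function
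\[f(\alpha)=\min\{Q(\alpha;F_{1},F_{2},F_{3}):F_{j}\in K_{j}\},\qquad\alpha\in V,\]
is bounded below by a positive multiple of $\ell$. By (M1), it attains its minimum on a non-empty finite subset of $V$. Let $b(K_{1},K_{2},K_{3})$ be the uniform probability measure on this subset. The map $b$ is equivariant because $i$ is invariant. It is Borel because each $f(\alpha)$ depends continuously on the triple.
\end{proof}

\begin{lem}\label{lem-inv}
\begin{enumerate}
\item[(i)] Every finite $\Gamma$-invariant measure on $\B$ is zero.
\item[(ii)] Let $\alpha\in V$. Every finite measure on $V$ invariant under the stabilizer $\Gamma_{\alpha}$ is concentrated on $\{\alpha\}$.
\end{enumerate}
\end{lem}

\begin{proof}
View a curve as a one-point subset of $\PMF$, so that every $z\in Z$ is a compact subset of $\PMF$. For $\gamma\in V$, the set $Z_{\gamma}=\{z\in Z:z\cap\gamma^{\perp}=\emptyset\}$ is Borel and $t_{\gamma}$-invariant. Choose $\delta\in V$ with $i(\gamma,\delta)>0$, and let $u(z)$ and $u'(z)$ be the minimum and the maximum of $i(F,\delta)/i(F,\gamma)$ over $F\in z$, for $z\in Z_{\gamma}$. Since $i(t_{\gamma}^{n}F,\gamma)=i(F,\gamma)$, (M3) gives
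\[u(t_{\gamma}^{n}z)\geq n\,i(\gamma,\delta)-u'(z)\longrightarrow\infty.\]
By Poincar\'e recurrence, $Z_{\gamma}$ is null for every finite $t_{\gamma}$-invariant measure on $Z$.

Assertion (i) follows, since $\B\subset Z_{\gamma}$. For (ii), it is enough to find, for each curve $\beta\neq\alpha$, a curve $\gamma\in\alpha^{\perp}$ with $i(\beta,\gamma)>0$. If $i(\alpha,\beta)>0$, take $\gamma=\alpha$. Otherwise $\beta$ is non-peripheral in a component of the surface cut along $\alpha$, and some curve $\gamma$ in that component crosses $\beta$.
\end{proof}

\section{An equivariant Borel map from a self ME coupling}\label{sec-self}

\begin{assumption}
The following holds throughout this section. The surface $M$ satisfies $\kappa(M)>0$ and $M\neq M_{1,2},M_{2,0}$, and $\Gamma=\Gamma(M)^{\diamond}$ is identified with $\Aut(C)$. The space $(\Omega,m)$ is a self ME coupling of $\Gamma$. We denote the first and second factors of $\Gamma\times\Gamma$ by $G$ and $H$, and fix a fundamental domain $X$ for $H$.
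\end{assumption}

Identities and inclusions depending on $\omega\in\Omega$ are meant to hold almost everywhere. Since $\Gamma$ and $V$ are countable, we may discard an invariant null set so that they hold for all group elements and curves at once.

\begin{defn}
Let $\alpha\in V$. An \emph{$\alpha$-field} is a Borel map $\nu$ from $\Omega$ to the space of measures on $Z$ of total mass at most $1$, such that
\[\nu(t_{\alpha}\omega)=\nu(\omega),\qquad\nu(h\omega)=h_{*}\nu(\omega)\quad(h\in H).\]
Here $t_{\alpha}$ acts on $\Omega$ as an element of $G$.
\end{defn}

\begin{lem}\label{lem-max}
For each $\alpha\in V$, there is an $\alpha$-field $\nu_{\alpha}$ whose support $S(\omega,\alpha)=\supp\nu_{\alpha}(\omega)$ has the following properties:
\begin{enumerate}
\item[(i)] $\supp\nu(\omega)\subset S(\omega,\alpha)$ for every $\alpha$-field $\nu$;
\item[(ii)] $S((g,h)\omega,g\alpha)=hS(\omega,\alpha)$ for $(g,h)\in G\times H$;
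\item[(iii)] $S(\omega,\alpha)\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{U_{k}\}$ be a countable base of $Z$. Since $m$ is $\sigma$-finite, for each $k$ we can choose countably many $\alpha$-fields $\nu$ such that the union of their sets $\{\omega:\nu(\omega)(U_{k})>0\}$ contains the corresponding set of any other $\alpha$-field, up to a null set. Let $\nu_{\alpha}$ be a convex combination, with positive coefficients, of all the chosen fields. Then (i) holds.

By (M3), $\nu\mapsto\nu\circ g^{-1}$ is a bijection from $\alpha$-fields to $g\alpha$-fields for each $g\in G$. Hence (i) gives $S(g\omega,g\alpha)=S(\omega,\alpha)$. Together with the $H$-equivariance of $\nu_{\alpha}$, this proves (ii).

For (iii) we use the standard fixed point argument (see \cite[Section 4.3]{zim}). The $H$-equivariant Borel maps $\Omega\to\Prob(\PMF)$, taken modulo null sets, correspond to arbitrary Borel maps $X\to\Prob(\PMF)$. They thus form a non-empty weak$^{*}$ compact convex subset of the dual of $L^{1}(X,C^{0}(\PMF))$. The twist $t_{\alpha}$ commutes with $H$ and preserves $m$, so precomposition with it is a continuous affine self-map of this set. By the Markov-Kakutani theorem it has a fixed point $\mu$. With $q$ as in Lemma \ref{lem-maps}, the map $\omega\mapsto\int q\,d\mu(\omega)$ is an $\alpha$-field of probability measures. Now apply (i).
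\end{proof}

\begin{lem}\label{lem-alt}
For each $\alpha\in V$ and a.e.\ $\omega$, exactly one of the following holds:
\begin{enumerate}
\item[(a)] $S(\omega,\alpha)\cap V$ is non-empty and does not fill;
\item[(b)] $S(\omega,\alpha)$ consists of one or two points of $\B$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $S(\omega,\alpha)\cap V$ is the increasing union of the finite sets
\[A_{n}(\omega)=\{\beta\in V:\nu_{\alpha}(\omega)(\{\beta\})\geq1/n\}.\]
Suppose that it fills for $\omega$ in a set of positive measure. By Lemma \ref{lem-fill} (i), there are $n$ and a finite filling set $A$ such that $E=\{\omega:A_{n}(\omega)=A\}$ has positive measure. If $\omega$ and $h\omega$ both lie in $E$, where $h\in H$, then $h$ belongs to the finite stabilizer $\Gamma_{A}$ of $A$. Hence $m(E)\leq|\Gamma_{A}|\,m(X)<\infty$. But $E$ is invariant under the infinite subgroup $\langle t_{\alpha}\rangle$ of $G$, which contradicts Lemma \ref{lem-meas} (i). Thus (a) holds whenever $S(\omega,\alpha)$ meets $V$.

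With $b$ as in Lemma \ref{lem-maps}, the formula
\[\nu(\omega)=\int_{\B^{(3)}}b\;d\bigl(\nu_{\alpha}(\omega)^{\otimes3}\bigr)\]
defines an $\alpha$-field concentrated on $V$. If $S(\omega,\alpha)$ contains three points of $\B$, then $\nu(\omega)\neq0$, and $S(\omega,\alpha)$ meets $V$ by Lemma \ref{lem-max} (i). So if $S(\omega,\alpha)$ does not meet $V$, it has at most two points. It has at least one by Lemma \ref{lem-max} (iii).
\end{proof}

\begin{prop}\label{prop-sigma}
There is a Borel map $\sigma$ from $\Omega\times V$ to the set of non-empty finite subsets of $V$ such that
\begin{enumerate}
\item[(i)] $\sigma((g,h)\omega,g\alpha)=h\sigma(\omega,\alpha)$ for $(g,h)\in G\times H$ and $\alpha\in V$;
\item[(ii)] if $i(\alpha,\alpha')=0$, then $\sigma(\omega,\alpha)\subset\sigma(\omega,\alpha')^{\perp}$.
\end{enumerate}
\end{prop}

\begin{proof}
According to the two cases of Lemma \ref{lem-alt}, put
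\[\sigma(\omega,\alpha)=\begin{cases}\partial\bigl(S(\omega,\alpha)\cap V\bigr)&\text{in case (a)},\\ S(\omega,\alpha)&\text{in case (b)}.\end{cases}\]
This is a finite subset of $Z$, and it is non-empty by Lemma \ref{lem-fill} (ii). It satisfies (i) by Lemma \ref{lem-max} (ii). The uniform probability measure on it is a Borel function of $\omega$; in case (b), it is the normalization of the measure $\nu_{\alpha}(\omega)(\{z\})^{-1}\,d\nu_{\alpha}(\omega)(z)$.

Suppose $i(\alpha,\alpha')=0$. Since $t_{\alpha}$ fixes $\alpha'$, property (i) shows that the uniform measure on $\sigma(\omega,\alpha')$ is an $\alpha$-field. Lemma \ref{lem-max} (i) therefore gives
\begin{equation}\label{eq-incl}
\sigma(\omega,\alpha')\subset S(\omega,\alpha)\qquad\text{whenever}\ i(\alpha,\alpha')=0.
\end{equation}

We now exclude case (b). If $(\omega,\alpha)$ is in case (b) and $i(\alpha,\alpha')=0$, then (\ref{eq-incl}) reads $\sigma(\omega,\alpha')\subset\sigma(\omega,\alpha)\subset\B$. So $(\omega,\alpha')$ is also in case (b), and by symmetry $\sigma(\omega,\alpha')=\sigma(\omega,\alpha)$. Let $\Omega_{0}$ be the $G\times H$-invariant set of those $\omega$ for which case (b) occurs for some $\alpha$. Since $C$ is connected, for $\omega\in\Omega_{0}$ the set $\sigma(\omega,\alpha)\subset\B$ is independent of $\alpha$. By (i), the uniform measure on this set is a $G$-invariant, $H$-equivariant map $\Omega_{0}\to\Prob(\B)$. If $m(\Omega_{0})>0$, then Lemma \ref{lem-meas} (ii) gives a non-zero finite $H$-invariant measure on $\B$, contrary to Lemma \ref{lem-inv} (i).

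Thus case (a) holds almost everywhere, and $\sigma(\omega,\alpha)\subset V$. Finally, if $i(\alpha,\alpha')=0$ and $J=S(\omega,\alpha)\cap V$, then $\sigma(\omega,\alpha)=\partial J\subset J^{\perp}$, while $\sigma(\omega,\alpha')\subset J$ by (\ref{eq-incl}). This proves (ii).
\end{proof}

\begin{thm}\label{thm-self}
There is a Borel map $\Phi\colon\Omega\to\Gamma$ such that
\[\Phi((g,h)\omega)=g\Phi(\omega)h^{-1}\]
for all $g,h\in\Gamma$ and a.e.\ $\omega\in\Omega$.
\end{thm}

\begin{proof}
Let $\sigma$ be as in Proposition \ref{prop-sigma}. Apply the same proposition with $G$ and $H$ exchanged. This gives a map $\tau$ which has property (ii) and satisfies $\tau((g,h)\omega,h\beta)=g\tau(\omega,\beta)$. The non-empty finite set of curves
\[T(\omega,\alpha)=\bigcup_{\beta\in\sigma(\omega,\alpha)}\tau(\omega,\beta)\]
then satisfies $T((g,h)\omega,g\alpha)=gT(\omega,\alpha)$. For fixed $\alpha$, the uniform measure on $T(\omega,\alpha)$ is therefore $H$-invariant, and equivariant under the stabilizer of $\alpha$ in $G$. By Lemmas \ref{lem-meas} (ii) and \ref{lem-inv} (ii), its integral over $X$ is concentrated on $\{\alpha\}$. Hence $T(\omega,\alpha)=\{\alpha\}$ almost everywhere. This and the symmetric statement say that
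\[\beta\in\sigma(\omega,\alpha)\ \Rightarrow\ \tau(\omega,\beta)=\{\alpha\},\qquad\alpha\in\tau(\omega,\beta)\ \Rightarrow\ \sigma(\omega,\alpha)=\{\beta\}.\]
Since all these sets are non-empty, they are all singletons, and $\sigma(\omega,\cdot)$ and $\tau(\omega,\cdot)$ are mutually inverse bijections of $V$. Both preserve the relation $i=0$, so they are automorphisms of $C$ by (M4). The map $\Phi(\omega)=\tau(\omega,\cdot)\in\Aut(C)=\Gamma$ is Borel and has the required equivariance.
\end{proof}

\section{Measure equivalence rigidity}\label{sec-rig}

It remains to pass from self ME couplings to arbitrary ones. The argument is Furman's \cite{furman}, in the form developed in \cite{ms}, \cite{kida} and \cite{bfs}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-aut}, $\Lambda$ is measure equivalent to $\Aut(C)$. Replacing $M_{1,2}$ by $M_{0,5}$ and $M_{2,0}$ by $M_{0,6}$ does not change $\Aut(C)$, so we may assume that $\Aut(C)$ is $\Gamma=\Gamma(M)^{\diamond}$ and that $M\neq M_{1,2},M_{2,0}$. Let $(\Sigma,m)$ be a ME coupling of $\Gamma$ and $\Lambda$, and let $Y$ and $D$ be fundamental domains for $\Gamma$ and $\Lambda$, respectively.

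The quotient of $\Sigma\times\Sigma$ by the diagonal action of $\Lambda$ is a self ME coupling of $\Gamma$. Indeed, the images of $Y\times D$ and $D\times Y$ are fundamental domains for the two factors. Theorem \ref{thm-self} thus gives a Borel map $\Phi\colon\Sigma\times\Sigma\to\Gamma$ such that
\[\Phi(\lambda x,\lambda y)=\Phi(x,y),\qquad\Phi(gx,hy)=g\Phi(x,y)h^{-1}\]
for $\lambda\in\Lambda$, $g,h\in\Gamma$ and a.e.\ $(x,y)$.

Define $u\colon\Sigma^{3}\to\Gamma$ by
\[u(x,y,z)=\Phi(x,y)\Phi(z,y)^{-1}\Phi(x,z)^{-1}.\]
Let $\Lambda\times\Gamma\times\Gamma$ act on $\Sigma^{3}$, with $\Lambda$ acting diagonally and the two copies of $\Gamma$ acting on $y$ and $z$. This action leaves $u$ invariant, and it has the fundamental domain $D\times Y\times Y$, of finite measure. Moreover, $u(gx,y,z)=gu(x,y,z)g^{-1}$. For each $\alpha\in V$, the map $(x,y,z)\mapsto u(x,y,z)\alpha\in V$ is therefore equivariant for the action of $\Gamma_{\alpha}$ on $x$. By Lemmas \ref{lem-meas} (ii) and \ref{lem-inv} (ii), it equals $\alpha$ almost everywhere. Since $\Gamma$ acts faithfully on $V$, we obtain $u=e$ almost everywhere.

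By Fubini's theorem, we can choose $y$ such that $\psi=\Phi(\cdot,y)$ satisfies
\[\psi(gx)=g\psi(x),\qquad\Phi(x,z)=\psi(x)\psi(z)^{-1}\]
for all $g\in\Gamma$ and a.e.\ $(x,z)$. The $\Lambda$-invariance of $\Phi$ now gives $\psi(x)^{-1}\psi(\lambda x)=\psi(z)^{-1}\psi(\lambda z)$ for a.e.\ $(x,z)$. Both sides are thus equal to a constant, which we call $\rho(\lambda)^{-1}$. The identity
\[\psi(\lambda x)=\psi(x)\rho(\lambda)^{-1}\]
shows that $\rho\colon\Lambda\to\Gamma$ is a homomorphism.

The set $\psi^{-1}(e)$ is a fundamental domain for $\Gamma$, so its measure is finite and positive. It is invariant under $\ker\rho$, which is therefore finite by Lemma \ref{lem-meas} (i). Finally, the map $x\mapsto\psi(x)\rho(\Lambda)$ from $\Sigma$ to $\Gamma/\rho(\Lambda)$ is $\Lambda$-invariant and $\Gamma$-equivariant. By Lemma \ref{lem-meas} (ii), the transitive $\Gamma$-set $\Gamma/\rho(\Lambda)$ carries a non-zero finite invariant measure. Hence it is finite.
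\end{proof}

\end{document}
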